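\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cpk}{{\mathbb {CP}}^2}

\begin{document}

\title{On symplectic caps and cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay and Stipsicz proved that, under a cohomological condition, capping off
binding components of an open book yields a strong symplectic cobordism. We
give a short proof, in which the cobordism is obtained from the symplectization
by one explicit change of coordinates. We then recover their caps for links of
rational singularities with reduced fundamental cycle, and their examples
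without rational homology disk smoothings.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to study the symplectic fillings of a contact 3--manifold is to
close them up with a \emph{symplectic cap}, that is, a concave filling. Caps
always exist \cite{Eli,Et}, but to learn much about the fillings one needs a cap
whose topology is known. Gay and Stipsicz \cite{caps} found such caps for the
links of rational surface singularities with reduced fundamental cycle. Their
main theorem says that page--framed 2--handles can be attached along part of the
binding of an open book so that the new boundary is again strongly convex,
provided that a suitable closed 1--form $\alpha_0$ exists.

The proof in \cite{caps} rescales the contact form near the binding until it
has a prescribed profile, uses this profile to embed two solid tori in $\R^4$,
and glues in the region between them as a handle. Wendl \cite{W}, building on
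Eliashberg's construction \cite{Eli}, proved a more general theorem: he first
constructs a weak cobordism and then, when the cohomology allows, deforms it to
a strong one. Baldwin and Etnyre \cite{BE} showed that the effect of capping off
on the contact 3--manifold is an admissible transverse surgery, and hence a
contact cut in the sense of Lerman \cite{Lcon}.

Here we cut one dimension higher. We delete a region from the symplectization,
identify its surroundings with an open subset of $\C^2$ minus an axis, and put
the axis back; this is a symplectic cut \cite{Lsymp}. The symplectization
coordinate $s$ turns into the standard Morse function of index two, and the
cobordism is the part lying below a high level of $s$. There is no handle to
shape or to glue, no corner to smooth, and no deformation of the symplectic
form. Convexity of the whole new boundary follows from the single identity
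\[
ds(V)=s-\alpha_0(R),
\]
where $V$ is the new Liouville field and $R$ is the old Reeb field. Besides
elementary Morse theory and the collar of a convex boundary, we quote only
Giroux's uniqueness of the supported contact structure, which is also used in
\cite{caps}.

Several ingredients are borrowed. The idea of subtracting $\alpha_0$ from a
large multiple of the contact form is from \cite{caps}. The need for a wide
neighborhood of the binding is recognized in \cite{BE,caps,W}, and we obtain one
from the Thurston--Winkelnkemper construction \cite{TW}. Models in $\R^4$ for
symplectic handles along transverse knots go back to Gay \cite{G}. Our
contribution is the observation that cutting the symplectization produces the
cobordism, its Morse function and its convex boundary all at once.

Section~\ref{sec:two} contains the complete proof of the theorem. The other two
sections rederive the applications given in \cite{caps}: the explicit caps in
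Section~\ref{sec:three}, and the obstruction to smoothings, with a shorter
lattice argument, in Section~\ref{sec:four}.

\section{Handle attachments as symplectic cuts}\label{sec:two}

Let the closed, connected, cooriented contact 3--manifold $(Y,\xi)$ be a
strongly convex boundary component of a symplectic 4--manifold $(X,\omega)$. Fix
an open book on $Y$ with binding $B$, page $\Sigma$ and fibration
$\pi\colon Y\setminus B\to S^1=\R/2\pi\Z$. A positive contact form $\alpha$ is a
\emph{Giroux form} if it is positive on $B=\partial\Sigma$ and
$d\pi\wedge d\alpha>0$ on $Y\setminus B$. In terms of the Reeb field $R$, the
last condition reads $d\pi(R)>0$. By a result of Giroux \cite{Gi}, the kernels
of any two Giroux forms are isotopic. We assume that the open book
\emph{supports} $\xi$, meaning that $\xi$ lies in this isotopy class.

Near each component $K$ of $B$ we use positively oriented coordinates
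$(r,\mu,\lambda)$, where $(r,\mu)$ are polar coordinates on the meridional
disks, $\mu=\pi$, and $\partial_\lambda$ orients $K$. The $\lambda$--circles
thus represent the page framing. For a sublink $L\neq B$, let $Y_L$ be the
result of page--framed surgery on $L$. It has a \emph{capped--off} open book
\cite{Bald} with binding $B\setminus L$: every page acquires one disk for each
component of $L$, and the monodromy is the identity on these disks.

\begin{thm}[Gay--Stipsicz {\cite[Theorem~2.1]{caps}}]\label{t:main}
Let $L\neq B$ be a sublink of $B$, and form $X_L$ by attaching page--framed
2--handles to $X$ along $L$. Assume that $Y\setminus L$ carries a closed 1--form
$\alpha_0$ such that
\[
\alpha_0=m_K\,d\mu+l_K\,d\lambda
\]
near each component $K$ of $L$, with constants $m_K\in\R$ and $l_K>0$. Then
$\omega$ has a symplectic extension to $X_L$ for which $Y_L$ is strongly convex,
and the capped--off open book supports the induced contact structure on $Y_L$.
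\end{thm}

After multiplying $r$ by a constant, we may assume that the solid tori
$\nu_K=\{r\le 2\}$, $K\subset B$, are defined and disjoint, and that for
$K\subset L$ the formula for $\alpha_0$ holds on all of $\nu_K\setminus K$. We
first recall the construction of \cite{TW}, with a convenient choice of
constants. (For boundary values of both signs on a surface, compare
\cite[Section~2]{GS07}.)

\begin{lem}\label{l:form}
There is a Giroux form $\alpha$ which on each $\{r\le 1\}\subset\nu_K$ equals
\[
Cr^2\,d\mu+(c_K-r^2)\,d\lambda,
\]
where $C$ and $c_K$ are positive constants and $c_K=1$ for $K\subset L$.
\end{lem}

\begin{proof}
Put $c_K=1$ for $K\subset L$. Since $L\ne B$, we can choose the other $c_K>0$ so
that $\sum_{K\subset B}(c_K-4)>0$. Extend the forms $(c_K-r^2)\,d\lambda$ from
the collars $\Sigma\cap\nu_K$ to a 1--form on $\Sigma$. Its differential is
positive on the collars for $r>0$, and by Stokes' theorem it has integral
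$2\pi\sum(c_K-4)>0$ over the rest of $\Sigma$. So after a correction supported
away from the collars, the differential is an area form on the interior of
$\Sigma$. These conditions are convex, hence local trivializations of $\pi$ and
a partition of unity on $S^1$ give a 1--form $\beta$ on $Y$ with
$\beta=(c_K-r^2)\,d\lambda$ on each $\nu_K$ and $d\pi\wedge d\beta>0$ on
$Y\setminus B$.

Take a smooth concave function $g$ with $g(t)=t$ for $t\le1$ and $g(t)=2$ for
$t\ge3$. Set $\alpha=\beta+Cg(r^2)\,d\mu$ on each $\nu_K$, and
$\alpha=\beta+2C\,d\pi$ elsewhere. Outside the $\nu_K$ we have
$\alpha\wedge d\alpha=\beta\wedge d\beta+2C\,d\pi\wedge d\beta$, which is
positive for large $C$. On $\nu_K$,
\[
\alpha\wedge d\alpha
=2C\bigl(g(r^2)+(c_K-r^2)g'(r^2)\bigr)\,r\,dr\wedge d\mu\wedge d\lambda,
\]
and by concavity the bracket is at least $g(c_K)>0$. Finally, $\alpha$ is
positive on $B$ and $d\pi\wedge d\alpha=d\pi\wedge d\beta>0$.
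\end{proof}

On $\{r\le1\}\subset\nu_K$, the Reeb field of this form is
\begin{equation}\label{e:reeb}
R=c_K^{-1}\bigl(C^{-1}\partial_\mu+\partial_\lambda\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Moving the open book, $\alpha$ and $\alpha_0$ by an isotopy, we may assume that
$\xi=\ker\alpha$. The Liouville form of $X$ near $Y$ then restricts to $f\alpha$
for some function $f>0$, so $X$ extends symplectically by the part $\{s\ge f\}$
of the symplectization
\[
\bigl((0,\infty)\times Y,\ \omega=d(s\alpha)\bigr).
\]
Multiply $\alpha_0$ by a positive constant so that $l_K>\max f$ for all
$K\subset L$.

\smallskip
\emph{The cut.} For each $K\subset L$, delete from the symplectization the
closed set
\[
F_K=\{s(1-r^2)\ge l_K\}\subset(0,\infty)\times\nu_K .
\]
On what remains of $(0,\infty)\times\{r<1\}$, put
\begin{equation}\label{e:chart}
z=\sqrt{s}\;r\,e^{i\mu},\qquad w=\sqrt{l_K-s(1-r^2)}\;e^{-i\lambda}.
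\end{equation}
Writing $\theta_1=\arg z=\mu$ and $\theta_2=\arg w=-\lambda$, we get
\begin{align}
s&=l_K+|z|^2-|w|^2, \label{e:morse}\\
s\alpha-\alpha_0&=(C|z|^2-m_K)\,d\theta_1+|w|^2\,d\theta_2\qquad(z\neq0).
\label{e:prim}
\end{align}
By \eqref{e:morse} we can solve \eqref{e:chart} for $s$, $re^{i\mu}$ and
$\lambda$, so $(z,w)$ is a diffeomorphism onto $\C\times\{0<|w|^2<l_K\}$.
Enlarge each of these charts by the missing axis $\{w=0\}$, and call the
resulting manifold $M$. (As a space, $M$ is obtained by deleting only the
interior of each $F_K$ and collapsing the $\lambda$--circles in $\partial F_K$.
In particular, $M$ is Hausdorff and $s\colon M\to(0,\infty)$ is proper.)
Differentiating \eqref{e:prim} gives
\[
\omega=C\,d|z|^2\wedge d\theta_1+d|w|^2\wedge d\theta_2 ,
\]
which is a linear symplectic form on $\C^2$. Hence $\omega$ extends to a
symplectic form on $M$. Nothing has changed near $\{s\le f\}$, so
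\[
X'=X\cup\{f\le s\le k\}
\]
is a symplectic extension of $X$. Here the second piece is taken in $M$, and $k$
is any number larger than all the $l_K$ and $\max f$.

\smallskip
\emph{The handles.} By \eqref{e:morse}, $s$ is a Morse function on $M$ with
exactly one critical point for each $K\subset L$, of index two. The descending
disk $\{z=0\}$ consists of this point and the cylinder $(0,l_K)\times K$, so it
meets $Y$ in $K$. Its normal direction $\arg z=0$ points along the page $\mu=0$.
Thus $X'=X_L$ and $Y_L=\{s=k\}$. In the chart, $Y_L$ is the solid torus
$|z|^2=k-l_K+|w|^2$, with coordinates $(\theta_1,w)$. The fibration $\pi$
extends over it as $\theta_1$, and each page is completed by a $w$--disk. This
is the capped--off open book.

\smallskip
\emph{Convexity.} By \eqref{e:prim}, $\Lambda=s\alpha-\alpha_0$ is a smooth
primitive of $\omega$ on the complement in $M$ of the disks $\{z=0\}$, and these
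disks miss $Y_L$. Define $V$ by $\iota_V\omega=\Lambda$. The Reeb field $R$ of
$\alpha$ satisfies $\iota_R\omega=-ds$ on the symplectization, and this equation
extends $R$ smoothly to $M$. Therefore
\begin{equation}\label{e:key}
ds(V)=\omega(V,R)=\Lambda(R)=s-\alpha_0(R).
\end{equation}
By \eqref{e:reeb}, the function $\alpha_0(R)$ equals the constant $m_K/C+l_K$ on
$\{0<r\le1\}\subset\nu_K$ for $K\subset L$. So it is bounded on $Y\setminus L$,
and it extends over the added axes, where \eqref{e:key} holds by continuity.
Choose $k>\sup\alpha_0(R)$. Then $V$ points out of $X_L$ along $Y_L$, that is,
$Y_L$ is strongly convex, with contact form $\Lambda|_{Y_L}$.

The Reeb field of this form is $R/\Lambda(R)$, a positive multiple of $R$ by
\eqref{e:key}. Now $R$ is positively tangent to $B\setminus L$ by
\eqref{e:reeb}. Moreover, $d\pi(R)>0$ on the rest of $Y_L$: away from the added
axes because $\alpha$ is a Giroux form, and on them because $d\pi(R)=1/C$ by
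continuity. Hence $\Lambda|_{Y_L}$ is a Giroux form for the capped--off open
book.
\end{proof}

\begin{rem}
The function $s(1-r^2)$ generates the circle action which rotates $\lambda$, and
$M$ is Lerman's cut \cite{Lsymp} at the level $l_K$. The chart \eqref{e:chart}
makes the general theory unnecessary.
\end{rem}

The passage from Theorem~\ref{t:main} to caps is the same as in \cite{caps}.
That paper offers a second route, through Gay's handles with concave boundary
\cite{G}, which we will not need.

\begin{cor}[{\cite[Corollary~2.3]{caps}}]\label{c:planar}
If $\Sigma$ has genus zero, then $(Y,\xi)$ has a cap containing a symplectic
sphere of square $+1$. Consequently, if $X$ is compact and $\partial X=Y$, then
$(X,\omega)$ embeds in a closed symplectic 4--manifold in the complement of such
a sphere.
\end{cor}

\begin{proof}
Let $L$ consist of all components of $B$ but one. The capped--off page is a
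disk, so $Y_L=S^3$ and the capped--off open book supports the standard contact
structure. Thus $Y\setminus L$ is a link complement in $S^3$, with the
$\lambda$--circles as meridians. The meridians form a basis of its first
homology, so some closed 1--form has period $2\pi$ on each of them. After adding
an exact form, it equals $m_K\,d\mu+d\lambda$ near each $K\subset L$.

Theorem~\ref{t:main} now makes $W=\overline{X_L\setminus X}$ a strong cobordism
from $(Y,\xi)$ to the standard $S^3$. The complement of a small standard ball in
$\cpk$ is a cap for the latter and contains a complex line. Scale its symplectic
form by a large constant and glue it to $W$, inserting a piece of the
symplectization of $S^3$.
\end{proof}

\section{Examples: caps for links of rational singularities}\label{sec:three}

Let $\Gamma$ be a negative definite plumbing tree of spheres in which the
framing $e_v$ and the valency $d_v$ of every vertex satisfy $-e_v\ge d_v$. The
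links of rational surface singularities with reduced fundamental cycle are the
boundaries $Y$ of such plumbings. For each vertex take a sphere with $-e_v-d_v$
holes, and join these spheres by one neck for each edge. On the resulting planar
surface $\Sigma$, mark one circle around each neck and one circle parallel to
each boundary component. It is known that the open book with page $\Sigma$,
whose monodromy is the product of the right handed Dehn twists along the marked
circles, supports the Milnor fillable contact structure $\xi$ on $Y$
\cite{GM,GS09}.

Declare one boundary component to be the outer one, so that $\Sigma$ is a disk
with $N$ holes. Form a pure braid with one strand for each hole by inserting,
for every marked circle, a full negative twist on the strands that it encloses.
Frame each strand by minus the number of marked circles enclosing it. Let $D$ be
the 4--ball with 2--handles attached along the closure of this framed braid.

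\begin{prop}[{\cite[Section~3]{caps}}]\label{p:cap}
The boundary of $D$ is $-Y$, and $D\#\cpk$ carries a symplectic form making it a
cap for $(Y,\xi)$.
\end{prop}

\begin{proof}
Let $L$ consist of the $N$ inner binding components, and let $W$ be as in the
proof of Corollary~\ref{c:planar}. It suffices to identify $W\cup_{S^3}D^4$ with
$D$. Read upside down, this manifold is $D^4$ with 2--handles attached along the
mirror image of the framed link of belt circles in $Y_L=S^3$.

The belt circles are swept out by the centers of the capping disks, and are
framed by nearby points of these disks. For trivial monodromy they would form
the closure of the trivial braid, with all framings $0$. Each right handed Dehn
twist amounts to a $(-1)$--surgery on the corresponding marked circle, and these
circles form an unlink. Blowing one of them down gives the enclosed strands a
full positive twist and adds $1$ to their framings. Blowing all of them down and
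taking the mirror image gives the diagram of $D$.
\end{proof}

The strands give a basis $x_1,\dots,x_N$ of $H_2(D;\Z)$. Writing $x\cdot y$ for
the \emph{negative} of the intersection form, we read off from the diagram that
\begin{equation}\label{e:gram}
x_i\cdot x_j=\#\{\text{marked circles enclosing both hole $i$ and hole $j$}\}.
\end{equation}
Each circle contributes a positive semidefinite matrix, and the circles parallel
to the $N$ holes together contribute the identity matrix. In particular, $D$ is
negative definite.

\section{An obstruction to rational homology disk smoothings}\label{sec:four}

The tree $\Gamma_n$ of \cite{caps} has a central vertex with framing $-n-1$ and
three branches. Read away from the center, these are the chain $(-2,-4)$, a
$(-3)$--vertex carrying two $(-3)$--leaves, and the chain $(-4,-2,\dots,-2)$
with $n-1$ entries equal to $-2$. Let $Y_n$ be the boundary of the plumbing.

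\begin{prop}[{\cite[Section~4]{caps}}]\label{p:nodisk}
For $n\ge7$, no rational homology 4--disk has boundary $Y_n$. In particular, a
surface singularity with resolution graph $\Gamma_n$ has no rational homology
disk smoothing.
\end{prop}

The argument begins as in \cite{caps}, but a dimension count replaces the
concluding case analysis.

\begin{proof}
Choose the outer boundary component at the central vertex. The basis of
$H_2(D;\Z)$ then has $n+7$ elements: $a_1,\dots,a_{n-3}$ from the center,
$b_1,b_2$ from the adjacent $(-4)$--vertex, $y_1,\dots,y_7$ from the three
leaves at distance two from the center, and one from the end of the long chain.
By \eqref{e:gram}, each $a_i$ has product $1$ with every other basis element,
and
\[
a_i\cdot a_i=2,\quad b_i\cdot b_i=3,\quad b_1\cdot b_2=2,\quad
y_j\cdot y_j=4,\quad b_i\cdot y_j=1 .
\]
Moreover, each $y_j$ has a partner $y_h$ from the same leaf, with
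$y_j\cdot y_h=3$.

Suppose that $Y_n$ bounds a rational homology disk. Gluing it to $D$ gives a
closed, smooth, negative definite 4--manifold with second Betti number $n+7$.
The intersection form of such a manifold is diagonalizable over $\Z$ by
Donaldson's theorem \cite{Don}. So our lattice embeds in the Euclidean lattice
$\Z^{n+7}$.

The supports of the $a_i$ are two--element sets, any two of which meet in
exactly one element. Since there are at least four of them, they all share an
element. Hence $a_i=e_0+e_i$ in a suitable orthonormal basis
$e_0,\dots,e_{n+6}$. Each of the nine vectors $p\in\{b_1,b_2,y_1,\dots,y_7\}$
therefore has the form
\[
p=te_0+(1-t)(e_1+\dots+e_{n-3})+p',
\]
with $t\in\Z$ and with $p'$ in the span $\Z^9$ of the remaining basis vectors.
As $p\cdot p\le4$, either $t=1$, or $n=7$ and $p=e_1+\dots+e_4$. In the second
case the products of $p$ with all nine vectors are divisible by $4$,
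contradicting $b_i\cdot y_j=1$. So $p=e_0+p'$ for all nine, and passing to the
primed vectors lowers all their products by $1$.

We can now write $b_1'=f_1-f_2$ and $b_2'=f_1-f_3$ in an orthonormal basis
$f_1,\dots,f_9$ of $\Z^9$. Each $y_j'$ has square $3$ and is orthogonal to $b_1'$
and $b_2'$, so it either equals $\pm(f_1+f_2+f_3)$ or lies in the span of
$f_4,\dots,f_9$. In the first case its product with every $y_h'$ is divisible by
$3$, whereas its partner gives $2$. Thus the seven vectors $y_j'$ lie in a
lattice of rank six. But their Gram matrix is given by \eqref{e:gram} with the
outer marked circle omitted. It is therefore positive definite, and the $y_j'$
are linearly independent, a contradiction.
\end{proof}

\end{document}
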